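\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\QMod}{\mathsf{QMod}}
\newcommand{\dG}{\mathfrak{d}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{A commutator identity for the descendent invariants\\ of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Oberdieck's theorem on removing descendents of $1$ from the reduced Gromov--Witten invariants of a K3 surface in primitive classes. A single commutator turns the holomorphic anomaly equation into a three-term linear identity in a fixed curve class. The theorem follows with a closed recursion step and under a weaker hypothesis. We also reprove his polynomiality theorems, replacing contour integration by the binomial series.
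\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{State of the art}
Fix a K3 surface $S$ and a primitive effective curve class $\beta$. Write $\pt$ for the point class, $(\gamma,\gamma')=\int_S\gamma\gamma'$ for the pairing on $H^*(S)=H^*(S,\BC)$, and $\deg$ for the complex degree. We consider the reduced descendent invariants
\[
\br{x}_\beta=\int_{[\overline M^{\circ}_{g,n}(S,\beta)]^{\mathsf{red}}}\prod_{i}\mathrm{ev}_i^*(\gamma_i)\psi_i^{k_i},
\qquad x=\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n).
\]
The $\gamma_i$ are homogeneous, the genus is $g=\sum_i(k_i+\deg\gamma_i-1)$, and as in \cite{O} the domain curves may be disconnected. The invariant is \emph{stationary} if no $\gamma_i$ has degree $0$.

Maulik, Pandharipande and Thomas \cite{MPT} proved that the generating series of these numbers are quasi-modular. Oberdieck and Pixton \cite{HAE} found their holomorphic anomaly equation. The reduced theory does not satisfy the usual Virasoro constraints, so these cannot be used to remove the insertions $\tau_k(1)$. Oberdieck \cite{O} showed that many invariants can nevertheless be reduced to stationary ones. We know of no other proof of his theorem.

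\subsection{Descendents of $1$}
We prove the theorem in the following form.

\begin{thm}\label{thm:recursion}
Let $r$ be the number of $\gamma_i$ of degree $0$. Suppose that $H^2(S,\BC)$ contains $r$ orthonormal classes which are orthogonal to $\beta$ and to all $\gamma_i$ of degree $1$. Then formula \eqref{step} below and the string equation express $\br{\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)}_\beta$ as a linear combination of stationary invariants in class $\beta$.
\end{thm}

The theorem in \cite[Section 0.3]{O} asks for $2r$ orthogonal hyperbolic planes, which amounts to $4r$ orthonormal classes.\footnote{We use the section numbers of the arXiv version. The statement there prints $\deg_\BC(\gamma_i)=1$ in the definition of $r$, whereas in its proof $r$ counts the descendents of $1$. Theorem~\ref{thm:all} has no hypothesis and so covers either reading.} For insertions in $\{1,\beta,\pt\}$ the range therefore grows from $r\le5$ to $r\le20$.

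Theorem~\ref{thm:recursion} comes from one identity. Let $\BD$ be the free commutative algebra on the symbols $\tau_k(\gamma)$, $k\geq0$, taken to be linear in $\gamma\in H^*(S)$. For $u,v\in H^2(S)$ define derivations $u\wedge v$ and $Q_u$ of $\BD$ by
\begin{align*}
(u\wedge v)\,\tau_k(\gamma)&=(v,\gamma)\,\tau_k(u)-(u,\gamma)\,\tau_k(v),\\
Q_u\,\tau_k(\gamma)&=(u,\gamma)\,\tau_{k+1}(1)+(1,\gamma)\,\tau_{k+1}(u).
\end{align*}
For a monomial $x$ as above put
\[ w(x)=2g-3+\sum_i\deg\gamma_i. \]
This number is also the exponent in the conjectural multiple cover formula, see \cite{MCF}.

\begin{thm}\label{thm:identity}
Let $\alpha,F\in H^2(S)$ satisfy $(\alpha,\beta)=0$ and $(F,\beta)=1$. For every monomial $x$,
\begin{equation}\label{identity}
\br{Q_\alpha x}_\beta=\br{\tau_0(1)\tau_0(\alpha)\,x}_\beta+w(x)\br{(F\wedge\alpha)\,x}_\beta .
\end{equation}
\end{thm}

The idea of comparing the anomaly equation with monodromy invariance, through the commutator of $q\frac{d}{dq}$ and $\frac{d}{dG_2}$, is Oberdieck's. We also start from the same earlier results as he does. His proof alternates between two procedures. The first eliminates insertions of the section class of an elliptic fibration, by a substitution which is justified by the invariant theory of the orthogonal group. The second applies the anomaly equation before and after such a substitution and solves for one term. Each procedure uses up a hyperbolic plane, and the remaining terms are not evaluated in general.

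Our observation is that the last two terms of the anomaly equation form a sum of squares of infinitesimal isometries. Its commutator with monodromy can then be computed in a few lines, and the result is \eqref{identity}. The elimination procedure and the invariant theory are no longer needed. The recursion itself involves neither an elliptic fibration nor modular forms.

With the degeneration formula as a further input, the hypothesis of Theorem~\ref{thm:recursion} can be dropped. The recursion then becomes non-linear and mixes curve classes.

\begin{thm}\label{thm:all}
Formulas \eqref{step} and \eqref{gauss} below and the string equation determine all primitive descendent invariants from the primitive stationary ones.
\end{thm}

\subsection{Polynomial behaviour}
The other results of \cite{O} concern the series
\[
A_k=\frac{(-1)^k}{(2k+1)!!}\Res_{z=0}(\wp-4G_2)^{k+\frac12},\qquad
B_k=\frac{(-1)^k}{(2k+3)!!}\Res_{z=0}(\wp-4G_2)^{k+\frac32}(\wp+2G_2)
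\]
which enter his conjecture for the stationary theory. The notation is recalled in Section~\ref{sec:qmod}. We give short proofs of these results too. Set $c_k=(-4)^k(2k+1)!!$.

\begin{thm}[{\cite[Section 0.4]{O}}]\label{thm:A}
The $A_k$, $k\ge0$, form the only sequence with the following properties:
\begin{enumerate}
\item[(a)] $A_k$ is quasi-modular of weight $2k$ and $\frac{d}{dG_2}A_k=2A_{k-1}$, where $A_{-1}=0$;
\item[(b)] for each $n\ge 0$, the numbers $c_k[A_k]_{q^n}$ with $k\ge n$ are the values of a polynomial in $k$ of degree $2n$;
\item[(c)] $A_0=1+O(q)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 0.4]{O}}]\label{thm:points}
The following are equivalent.
\begin{enumerate}
\item[(i)] For all primitive $\beta$, the numbers $c_k\br{\tau_k(\pt)}_\beta$ with $k\ge\beta^2/2$ are the values of a polynomial in $k$ of degree $\beta^2$ (the zero polynomial if $\beta^2<0$).
\item[(ii)] For all primitive $\beta$ and all $k_1,\dots,k_n$ we have $\br{\prod_i\tau_{k_i}(\pt)}_\beta=[B_{k_1}\cdots B_{k_n}/\Delta]_{q^{\beta^2/2}}$.
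\end{enumerate}
\end{thm}

In \cite{O}, property (b) is proved by integrating around a fundamental domain and estimating the contribution of a branch cut. Here it is read off from the inverse square root of a cubic polynomial.

\subsection{Plan of the paper}
Section~\ref{sec:background} lists the results we quote. Theorems~\ref{thm:identity} and~\ref{thm:recursion} are proved in Sections~\ref{sec:commutator} and~\ref{sec:recursion}, and their proofs use nothing that comes later. Section~\ref{sec:all} proves Theorem~\ref{thm:all}, and Section~\ref{sec:poly} proves Theorems~\ref{thm:A} and~\ref{thm:points}.

\section{Background}\label{sec:background}

\subsection{Quasi-modular forms}\label{sec:qmod}
We refer to \cite{Zagier} for the facts in this section. For even $k\ge2$ let $G_k=\frac12\zeta(1-k)+\sum_{n\ge1}\sum_{d|n}d^{k-1}q^n$, and let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$. The derivations $D=q\frac d{dq}$ and $\dG=\frac d{dG_2}$ act on $\QMod=\BC[G_2,G_4,G_6]$ and on $\QMod[\Delta^{-1}]$. They satisfy
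\begin{equation}\label{sl2}
(D\dG-\dG D)f=2mf\qquad\text{if $f$ has weight $m$.}
\end{equation}

The remaining facts are needed only in Section~\ref{sec:poly}. The kernel of $\dG$ on $\QMod$ consists of the modular forms, and a non-zero modular form of weight $m$ has $\ord_q\le m/12$. Ramanujan's differential equations give
\begin{equation}\label{ramanujan}
\begin{gathered}
DG_2=-2G_2^2+\tfrac56G_4,\qquad D^2G_2=8G_2^3-10G_2G_4+\tfrac7{12}G_6,\\
D^3G_2=36(DG_2)^2-24G_2D^2G_2 .
\end{gathered}
\end{equation}
The Weierstrass function $\wp(z)=z^{-2}+2\sum_{k\ge4\text{ even}}G_k\frac{z^{k-2}}{(k-2)!}$ satisfies
\begin{equation}\label{weierstrass}
(d\wp/dz)^2=4\wp^3-20G_4\wp-\tfrac73G_6.
\end{equation}
We take $(\wp-4G_2)^{1/2}$ to be the formal Laurent series with leading term $z^{-1}$.

\subsection{Gromov--Witten theory of K3 surfaces}
For a monomial $x$, let $x_i$ and $x_{ij}$ denote $x$ with the indicated factors omitted. With $\tau_{-1}=0$, the string equation for disconnected domains is
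\begin{equation}\label{string}
\br{\tau_0(1)x}_\beta=\sum_i\br{\tau_{k_i-1}(\gamma_i)x_i}_\beta+\sum_{i<j,\ k_i=k_j=0}(\gamma_i,\gamma_j)\br{x_{ij}}_\beta .
\end{equation}

Let isometries of $H^2(S,\BC)$ act trivially on $1$ and $\pt$. By deformation invariance and Zariski density of the monodromy, the bracket $\br{-}_\beta$ is invariant under the identity component of the stabilizer of $\beta$ in $O(H^2(S,\BC))$; see \cite[Section 1]{Buelles} and \cite[Section 2.2]{GWNL}. Differentiating, we have for all $x\in\BD$
\begin{equation}\label{monodromy}
\br{(u\wedge v)x}_\beta=0\qquad\text{if }u,v\in\beta^\perp\subset H^2(S).
\end{equation}
Here and below, $u\wedge v$ also denotes the skew endomorphism $\gamma\mapsto(v,\gamma)u-(u,\gamma)v$ of $H^*(S)$.

\subsection{Elliptic K3 surfaces and generating series}
Take an elliptic K3 surface $\pi:S\to\p^1$ with section $B$ and fiber $F$, and put $W=B+F$. Then $W^2=F^2=0$ and $(W,F)=1$. The space $V=\{W,F\}^\perp\subset H^2(S,\BC)$ has dimension $20$. A K3 surface with a primitive effective class of square $2d\ge-2$ is deformation equivalent to $(S,W+dF)$, and for smaller squares the invariants vanish. All primitive invariants are therefore encoded in the series
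\[ \br{x}^{\GW}=\sum_{d\ge-1}\br{x}_{W+dF}\,q^d. \]
Without insertions this series equals $1/\Delta$ \cite{BL}.

\begin{thm}[{\cite{MPT}, \cite[Section 4.6]{BOPY}}]\label{thm:qmod}
If all $\gamma_i$ lie in $\{1,W,F,\pt\}\cup V$, then $\Delta\br{x}^{\GW}$ is quasi-modular of weight
\[ 2g+\sum_i\deg\gamma_i+\#\{i:\gamma_i=W\}-\#\{i:\gamma_i=F\}. \]
\end{thm}

The next result is the holomorphic anomaly equation of Oberdieck and Pixton. We quote it in the descendent form in which it is recalled in \cite[Section 1.3]{O}.

\begin{thm}[\cite{HAE}]\label{thm:HAE}
Write $\tau_k\tau_\ell(\gamma\otimes\gamma')=\tau_k(\gamma)\tau_\ell(\gamma')$. Then
\begin{align*}
\dG\br{x}^{\GW}={}&2\br{\tau_0(1)\tau_0(F)x}^{\GW}-2\sum_i\br{\tau_{k_i+1}(\pi^*\pi_*\gamma_i)x_i}^{\GW}\\
&+20\sum_i(F,\gamma_i)\br{\tau_{k_i}(F)x_i}^{\GW}
-2\sum_{i<j}\br{\tau_{k_i}\tau_{k_j}(\sigma(\gamma_i\otimes\gamma_j))x_{ij}}^{\GW}.
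\end{align*}
The map $\sigma$ vanishes if one of the two factors is $1$, $F$ or $\pt$. For $\delta,\delta'\in V$ and an orthonormal basis $(e_a)$ of $V$ it is given by
\[
W\otimes W\mapsto\sum_a e_a\otimes e_a,\quad W\otimes\delta\mapsto-\delta\otimes F,\quad
\delta\otimes W\mapsto-F\otimes\delta,\quad \delta\otimes\delta'\mapsto(\delta,\delta')F\otimes F.
\]
\end{thm}

\section{Descendents of $1$}

\subsection{The commutator}\label{sec:commutator}
Let $L_u$ be the operator $x\mapsto Q_ux-\tau_0(1)\tau_0(u)x$ on $\BD$. For a skew endomorphism $A$ of $H^2(S)$, acting on $\BD$ as a derivation, the definitions give
\begin{equation}\label{covariance}
[A,u\wedge v]=Au\wedge v+u\wedge Av,\qquad [A,L_u]=L_{Au}.
\end{equation}
On the elliptic surface choose an orthonormal basis $e_1,\dots,e_{20}$ of $V$ and set $M_a=e_a\wedge F$.

\begin{lemma}\label{lem:H}
We have $\dG\br{x}^{\GW}=\br{Hx}^{\GW}$, where $H=-2L_F-\sum_aM_a^2$.
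\end{lemma}
\begin{proof}
Since $\pi^*\pi_*\gamma=(F,\gamma)1+(1,\gamma)F$, the first line of Theorem~\ref{thm:HAE} is given by $-2L_F$. The map $M_a$ kills $1,F,\pt$, sends $W$ to $e_a$, and sends $\delta\in V$ to $-(e_a,\delta)F$. Hence $\sum_aM_a^2\gamma=-20(F,\gamma)F$ and $\sum_aM_a\otimes M_a=\sigma$. By the Leibniz rule, the second line is given by $-\sum_aM_a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
We may assume that $S$ is elliptic and $\beta=W+dF$. By \eqref{monodromy}, the last term of \eqref{identity} is the same for all admissible $F$, so we use the fiber class. First let $\alpha=e_1$, and put
\[ N=\alpha\wedge W,\qquad M=M_1=\alpha\wedge F,\qquad h=W\wedge F. \]
We evaluate $\br{[N,H]x}^{\GW}$ in two ways.

Both $\alpha$ and $W-dF$ are orthogonal to $W+dF$. So \eqref{monodromy} gives
\begin{equation}\label{ND}
\br{Ny}^{\GW}=D\br{My}^{\GW}\qquad\text{for all }y\in\BD.
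\end{equation}
By \eqref{covariance}, $M$ commutes with $L_F$ and with every $M_a$, hence with $H$. Therefore
\begin{equation}\label{first}
\br{[N,H]x}^{\GW}=(D\dG-\dG D)\br{Mx}^{\GW}=2\br{(w(x)+h-9)Mx}^{\GW}.
\end{equation}
The second equality is \eqref{sl2} together with Theorem~\ref{thm:qmod}, because $h$ counts insertions of $W$ minus insertions of $F$, and $\Delta$ has weight $12$.

On the other hand, put $R_a=[N,M_a]$. We have $NF=\alpha$, $N\alpha=-W$ and $Ne_a=0$ for $a\ge2$. So \eqref{covariance} gives $[N,L_F]=L_\alpha$ and
\[
R_1=-h,\quad [M_1,R_1]=-M,\qquad\quad R_a=e_a\wedge\alpha,\quad[M_a,R_a]=M\quad(2\le a\le 20).
\]
Using $[N,M_a^2]=2R_aM_a+[M_a,R_a]$ we find
\begin{equation}\label{second}
[N,H]=-2L_\alpha+2(h-9)M-2\sum_{a\ge2}(e_a\wedge\alpha)M_a .
\end{equation}
By \eqref{monodromy} the last sum does not contribute to the bracket. Comparing \eqref{first} and \eqref{second} gives $\br{L_\alpha x}^{\GW}=-w(x)\br{Mx}^{\GW}$. The $q^d$-coefficient of this equation is \eqref{identity}.

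The classes $\alpha\in\beta^\perp$ for which \eqref{identity} holds for all $x$ form a linear subspace, and we have shown that it contains $V$. It is preserved by the identity component of the stabilizer of $\beta$, hence by its Lie algebra. So it also contains $W-dF$, the image of $e_1$ under $(W-dF)\wedge e_1$. Thus it is all of $\beta^\perp$.
\end{proof}

\subsection{The recursion}\label{sec:recursion}
Let $y=\prod_i\tau_{k_i}(\gamma_i)$ and $k\ge0$. Suppose that $(F,\beta)=1$, that $(\alpha,\alpha)=1$, and that $\alpha$ is orthogonal to $\beta$, $F$ and all $\gamma_i$. For $x=\tau_k(\alpha)y$ and $w=w(x)$, the identity \eqref{identity} reads
\begin{equation}\label{step}
\begin{aligned}
\br{\tau_{k+1}(1)\,y}_\beta={}&\br{\tau_0(1)\tau_0(\alpha)\tau_k(\alpha)\,y}_\beta+w\br{\tau_k(F)\,y}_\beta\\
&-\sum_i(1,\gamma_i)\br{\tau_k(\alpha)\tau_{k_i+1}(\alpha)\,y_i}_\beta
-w\sum_i(F,\gamma_i)\br{\tau_k(\alpha)\tau_{k_i}(\alpha)\,y_i}_\beta .
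\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
We use induction on $r$; there is nothing to prove for $r=0$. Let $\alpha_1,\dots,\alpha_r$ be the given classes. Choose $F$ with $(F,\beta)=1$, and subtract $\sum_j(F,\alpha_j)\alpha_j$ to make it orthogonal to all $\alpha_j$.

Pick a descendent of $1$. If it is $\tau_0(1)$, apply \eqref{string}. Otherwise apply \eqref{step} with $\alpha=\alpha_r$, and then apply \eqref{string} to the first term on the right. Each resulting invariant has at most $r-1$ descendents of $1$. Its insertions of degree $1$ are among $F$, $\alpha_r$ and the $\gamma_i$, so they are orthogonal to $\alpha_1,\dots,\alpha_{r-1}$. The induction hypothesis applies.
\end{proof}

\begin{example}
Take $y=1$ and $y=\tau_\ell(\pt)$ in \eqref{step}, and simplify the first term by the string and divisor equations. For $k\ge2$ we recover the two sample evaluations of \cite[Section 0.3]{O}:
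\begin{align*}
\br{\tau_k(1)}_\beta&=\br{\tau_{k-3}(\pt)}_\beta+(2k-4)\br{\tau_{k-1}(F)}_\beta,\\
\br{\tau_k(1)\tau_\ell(\pt)}_\beta&=\br{\tau_{k-3}(\pt)\tau_\ell(\pt)}_\beta+\br{\tau_{k-2}(\pt)\tau_{\ell-1}(\pt)}_\beta\\
&\qquad+(2k+2\ell)\br{\tau_{k-1}(F)\tau_\ell(\pt)}_\beta-\br{\tau_{k-1}(\alpha)\tau_{\ell+1}(\alpha)}_\beta .
\end{align*}
There the last term is written with a hyperbolic pair $\alpha_1,\alpha_2$. That version is \eqref{identity} for $\alpha=\alpha_2$ and $x=\tau_{k-1}(\alpha_1)\tau_\ell(\pt)$.
\end{example}

\subsection{Removing the hypothesis}\label{sec:all}
Let $\gamma$ run through the basis $1,W,e_1,\dots,e_{20},F,\pt$ on the elliptic surface, and set
\[
Z=\Big\langle\exp\sum_{k,\gamma}t_k^\gamma\tau_k(\gamma)\Big\rangle^{\GW},\qquad
\Phi=\log(\Delta Z),\qquad\partial_k^\gamma=\frac{\partial}{\partial t_k^\gamma}.
\]
We write $t^V$ for the collection of variables $t_k^{e_a}$. The next lemma is the degeneration argument of \cite[Section 7]{MPT}. Its specialization to $t^1=t^W=0$ is noted in \cite[Section 1.3]{O}.

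\begin{lemma}\label{lem:split}
The series $\partial_k^F\Phi$ and $\partial_k^\pt\Phi$ depend only on $q$, $t^1$ and $t^W$.
\end{lemma}
\begin{proof}
The reduced class vanishes on maps with two non-constant connected components. Hence $Z=Z^c\exp(\Phi_0)$, where $Z^c$ is the series of connected reduced invariants and $\Phi_0$ is the degree $0$ potential. A degree $0$ invariant vanishes if the product of its insertions does. The classes $F$ and $\pt$ annihilate $V$, $F$ and $\pt$, so $\Phi_0$ has the stated property.

For $Z^c$, degenerate $S$ to $S\cup_E(\p^1\times E)$ along a smooth fiber $E$. Since $\beta\cdot E=1$, the degeneration formula for the reduced class \cite{MPT} has a single contact point. It expresses $Z^c$ as a sum over dual bases $\eta,\eta^\vee$ of $H^*(E)$. Each summand is the reduced series of $S/E$ with relative insertion $\eta$, times the ordinary series of $(\p^1\times E)/E$ with relative insertion $\eta^\vee$. Every curve of class $W+dF$ on $S$ consists of $B$ and fibers, and every section of $\p^1\times E\to\p^1$ is constant. So the relative evaluation map of $S/E$ is constant, and only $\eta=1$ contributes.

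Lift $1$, $W$ and $V$ to the degeneration by pullback from $S$. Then $V$ restricts to zero on $\p^1\times E$. The classes $F$ and $\pt$ can be specialized to either component. For any decomposition $(t^F,t^\pt)=s+s'$ we obtain
\[ Z^c=Z_1(t^1,t^W,t^V,s)\cdot Z_2(t^1,t^W,s'). \]
Now take logarithmic derivatives with respect to $s'$ at $s'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\alpha$ be one of the $e_a$ and put $\varphi_k=\partial_k^F\Phi$. Equation \eqref{ND} says that $\mathcal NZ=D\mathcal MZ$, where
\[
\mathcal N=\sum_\ell(t_\ell^F\partial_\ell^\alpha-t_\ell^\alpha\partial_\ell^W),\qquad
\mathcal M=\sum_\ell(t_\ell^W\partial_\ell^\alpha-t_\ell^\alpha\partial_\ell^F).
\]
Apply $\partial_k^F-\varphi_k$ to this equation. Since $\mathcal M\varphi_k=0$ by Lemma~\ref{lem:split}, we get $\partial_k^\alpha Z+(\mathcal N\varphi_k)Z=(D\varphi_k)\mathcal MZ$. After division by $Z$ this is
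\begin{equation}\label{gauss}
\partial_k^\alpha\Phi=\sum_\ell t_\ell^\alpha\big(\partial_\ell^W\varphi_k-\varphi_\ell\,D\varphi_k\big)+(D\varphi_k)\sum_\ell t_\ell^W\partial_\ell^\alpha\Phi .
\end{equation}
The last sum raises the degree in $t^W$, so \eqref{gauss} computes all $\partial_k^\alpha\Phi$ recursively from the $\varphi_k$. The $\varphi_k$ do not depend on $t^V$. Hence $Z$ is determined by $Z|_{t^V=0}$. No derivative in $t^1$ occurs, so this remains true modulo terms of degree $>r$ in $t^1$.

In other words, the invariants with at most $r$ descendents of $1$ are determined by those among them which have no insertion from $V$. For these we can lower $r$ by \eqref{string} and by \eqref{step} with $\alpha=e_1$. The theorem follows by induction on $r$.
\end{proof}

\section{Polynomial behaviour}\label{sec:poly}
Call a sequence $f_k\in\BC[[q]]$, $k\ge0$, \emph{polynomial} if for each $n$ the numbers $c_k[f_k]_{q^n}$ with $k\ge n$ are the values of a polynomial of degree at most $2n$. Such sequences form a $\BC[[q]]$-module. For a polynomial sequence,
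\begin{equation}\label{order}
f_0=\dots=f_{k-1}=0\quad\Longrightarrow\quad\ord_qf_k\ge k/3 .
\end{equation}
Indeed, if $3n<k$, the $n$-th polynomial has the $k-n>2n$ zeros $n,\dots,k-1$.

\subsection{The $A$ series}
Write $G,G',G''$ for $G_2,DG_2,D^2G_2$. Put $s=1+6GX$ and
\begin{align*}
P(X)&=(1+4G_2X)^3-5G_4X^2(1+4G_2X)-\tfrac7{12}G_6X^3\\
&=s^2-6G'X^2s-G''X^3.
\end{align*}
The two expressions agree by \eqref{ramanujan}. By \eqref{weierstrass}, the formal coordinate $v=(\wp-4G_2)^{-1/2}=z+\cdots$ satisfies $(dv/dz)^2=P(v^2)$. So the residue in the definition of $A_k$ is $\Res v^{-2k-1}P(v^2)^{-1/2}dv$. Since $\wp+2G_2=v^{-2}+6G$, the same substitution evaluates $B_k$. We obtain
\begin{equation}\label{generating}
\sum_{k\ge0}c_kA_k\Big(\frac X4\Big)^k=P^{-1/2},\qquad
1+X^2\sum_{k\ge0}(2k+3)c_kB_k\Big(\frac X4\Big)^k=sP^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
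The weight of $A_k$ and property (c) are visible in \eqref{generating}. The formula for $\dG A_k$ follows from the definition and $\dG(\wp-4G_2)=-4$.

For (b), note that $P_0:=P|_{q=0}=(1-X/4)^2$ and $P(4)=-64q+O(q^2)$. Expand
\[
P^{-1/2}=\sum_{j\ge0}\binom{-1/2}{j}\frac{(P-P_0)^j}{(1-X/4)^{2j+1}} .
\]
Only the terms with $j\le n$ contribute to the coefficient of $q^n$. This coefficient is thus a rational function of $X$ which is $O(X^{n-1})$ at infinity. Its only finite pole is at $X=4$ and has order exactly $2n+1$. So it equals a polynomial of degree $<n$ plus $\sum_{i=0}^{2n}\lambda_i(1-X/4)^{-i-1}$ with $\lambda_{2n}\neq0$. For $k\ge n$ we get $c_k[A_k]_{q^n}=\sum_i\lambda_i\binom{k+i}{i}$, which proves (b).

Suppose that a second solution differs from ours for the first time at the index $k$. Then $k\ge1$ by (a) and (c). The difference is modular of weight $2k$ by (a), and it has order at least $k/3>2k/12$ by \eqref{order}. Hence it vanishes, a contradiction.
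\end{proof}

\subsection{The $B$ series}
\begin{prop}\label{prop:B}
We have $B_k=O(q)$ and $DB_k=G''A_k$. In particular, for $n\geq1$ the numbers $c_k[B_k]_{q^n}$ with $k\ge n-1$ are the values of a polynomial of degree $2n-2$.
\end{prop}
\begin{proof}
At $q=0$ we have $sP^{-1/2}=1$, so $B_k=O(q)$. The second formula for $P$ and the last equation in \eqref{ramanujan} give
\[
DP=12G'X(s-6G'X^2)-2G''X^2(s+2),\qquad 3P-X\partial_XP=s^2+2s-6G'X^2 .
\]
Hence $(Ds)P-\frac12s\,DP=G''X^2(3P-X\partial_XP)$, or equivalently
\[ D(sP^{-1/2})=G''X^2(2X\partial_X+3)P^{-1/2}. \]
By \eqref{generating} this says that $DB_k=G''A_k$. The last claim follows from Theorem~\ref{thm:A}(b) and $G''=q+O(q^2)$.
\end{proof}

The anomaly equation for $\br{\tau_k(\pt)}^{\GW}$ involves $\br{\tau_{k+1}(F)}^{\GW}$, which is not assumed to be known in Theorem~\ref{thm:points}. We handle this with the known vanishing bound in depth one, see \cite{KK,Pellarin}, and include its Wronskian proof.

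\begin{lemma}\label{lem:depth}
If $f\in\QMod$ is non-zero of weight $m$ and $\dG^2f=0$, then $\ord_qf\le m/6$.
\end{lemma}
\begin{proof}
Let $\Omega=(\dG f)Df-fD(\dG f)+2f^2$. By \eqref{sl2} we have $\dG\Omega=0$, so $\Omega$ is modular of weight $2m$. It is non-zero, because $\Omega/f^2=2-D(\dG f/f)$ has constant term $2$. Hence $\ord_qf\le\ord_q\Omega\le m/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Proposition~\ref{prop:B} shows that (ii) implies (i). Assume (i) and put
\[
f_k=\Delta\br{\tau_k(\pt)}^{\GW}-B_k,\qquad g_k=\Delta\br{\tau_k(F)}^{\GW}-A_k,\qquad f_{-1}=0 .
\]
By Lemma~\ref{lem:split} we have $\Delta\br{\prod_i\tau_{k_i}(\pt)}^{\GW}=\prod_i\Delta\br{\tau_{k_i}(\pt)}^{\GW}$. It therefore suffices to show that all $f_k$ vanish.

The form $f_k$ has weight $2k+4$. The sequence $f_k/q$ is polynomial by (i) and Proposition~\ref{prop:B}. Moreover,
\[ g_0=0,\qquad\dG g_{k+1}=2g_k,\qquad\dG f_k=2f_{k-1}-2g_{k+1}\qquad(k\ge0). \]
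Indeed, $\Delta\br{\tau_0(F)}^{\GW}=1=A_0$. The two differential equations hold for the brackets by Theorem~\ref{thm:HAE} and the string and divisor equations. They hold for $A_k$ and $B_k$ by differentiating the residues.

Suppose that $k$ is minimal with $f_k\ne0$. Then $g_k=0$, by the first equation if $k=0$ and by the third equation at the index $k-1$ otherwise. Hence $\dG^2f_k=-4g_k=0$, and Lemma~\ref{lem:depth} gives $\ord_qf_k\le(k+2)/3$. But \eqref{order} gives $\ord_qf_k\ge(k+3)/3$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000), 371--410.

\bibitem{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

\bibitem{Buelles} T.-H.~Buelles, \emph{Gromov--Witten classes of K3 surfaces}, arXiv:1912.00389.

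\bibitem{KK} M.~Kaneko and M.~Koike, \emph{On extremal quasimodular forms}, Kyushu J. Math. 60 (2006), 457--470.

\bibitem{MPT} D.~Maulik, R.~Pandharipande and R.~P.~Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010), 937--996.

\bibitem{GWNL} G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022); arXiv:2102.11622.

\bibitem{O} G.~Oberdieck, \emph{On the descendent Gromov--Witten theory of a K3 surface}, Port. Math. 82 (2025), 357--386; arXiv:2308.09074.

\bibitem{MCF} G.~Oberdieck and R.~Pandharipande, \emph{The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.

\bibitem{HAE} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018), 507--587.

\bibitem{Pellarin} F.~Pellarin, \emph{On extremal quasi-modular forms after Kaneko and Koike}, Kyushu J. Math. 74 (2020).

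\bibitem{Zagier} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
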